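# An Exact Convex Formulation of $H_\infty$-Optimal Control for Coupled ODE-PDE Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known Linear PI Inequality (LPI) for $H_\infty$ state-feedback control of Partial Integral Equations (PIEs) is a sufficient condition, and it excludes unfiltered boundary inputs. We show that it is not necessary: for a stable heat equation it is infeasible at every performance level. We then add one scalar slack variable and prove that the relaxed LPI is exact for every stabilizable plant, whether the control acts in the domain or at the boundary. With a sufficiently large fixed penalty on the slack, finite semidefinite programs give upper bounds that decrease to the optimal gain. The penalty threshold is sharp. For well-posed plants with in-domain or filtered inputs, we also recover exponentially stabilizing polynomial feedbacks whose gains approach the optimum.

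## I. INTRODUCTION

Linear ODE-PDE systems in one spatial variable can be represented as PIEs

$$
\begin{aligned}
\partial_t(\mathcal T\mathbf x+\mathcal T_u u)&=\mathcal A\mathbf x+\mathcal B_1w+\mathcal B_2u,\\
z&=\mathcal C\mathbf x+D_1w+D_2u,
\end{aligned}\tag{1}
$$

whose coefficients are bounded Partial Integral (PI) operators [1], [3]. The term $\mathcal T_u$ appears when the control enters a boundary condition. For $\mathcal T_u=0$, Shivakumar, Das, Weiland and Peet [1] proved that if $\mathcal P$ is coercive and

$$
\begin{bmatrix}-\gamma I&D_1&(\mathcal C\mathcal P+D_2\mathcal Z)\mathcal T^*\\ (\cdot)^*&-\gamma I&\mathcal B_1^*\\ (\cdot)^*&(\cdot)^*&(\mathcal A\mathcal P+\mathcal B_2\mathcal Z)\mathcal T^*+(\cdot)^*\end{bmatrix}\preceq0,\tag{2}
$$

then $u=\mathcal Z\mathcal P^{-1}\mathbf x$ achieves $L_2$-gain at most $\gamma$. They left boundary inputs open. One would like to know whether minimizing $\gamma$ in (2) gives the optimal gain $\gamma^\star$, and whether finite semidefinite programs (SDPs) can approach it. We prove the following.

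**(A) Failure of the converse.** LPI (2) can be infeasible for all $\gamma$ when the plant is exponentially stable. So can its non-coercive variant (Examples 13 and 14).

**(B) Exact synthesis.** Subtract $\delta I$ from the last diagonal block of (2). The resulting LPI extends to $\mathcal T_u\ne0$, and its optimal value $\gamma_\delta$ over finite-rank polynomial variables satisfies

$$\gamma_\delta\le\gamma^\star\le\sqrt{\gamma_\delta(\gamma_\delta+\delta M^2)}.$$

Here $M$ is the gain from a distributed disturbance to $z$ under any one stabilizing controller. For every $\mu\ge M^2/2$, minimizing $\gamma+\mu\delta$ at increasing degrees gives SDP values that decrease to $\gamma^\star$ (Theorem 8).

**(C) Static feedback.** For well-posed plants with $\mathcal T_u=0$, an explicit formula gives near-optimal, exponentially stabilizing polynomial gains. It needs no initial stabilizing controller (Theorem 9). Filtering a boundary input through an integrator costs no performance as long as it preserves stabilizability (Corollary 10).

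The closest earlier work is [1] and its extension [2], which treats boundary inputs by filtering and reports numerically tight bounds. Later LPIs address other norms and allow non-coercive storage functions [4], [5]. These are all sufficient conditions. Rational approximations of stable PIEs, with finite-frequency error bounds, appear in [6]. Outside the PIE framework, necessity of a Legendre LMI hierarchy is known for stability of delay systems [7]. Operator Riccati equations characterize regular $H_\infty$ problems [8], and their approximations converge when the approximating systems are uniformly stabilizable and detectable [9]. Result (B) needs no such hypothesis, and no rank or detectability condition on the output.

The difficulty with (2) is that $\mathcal T$ is typically compact, so the inequality has no margin to absorb approximation error. The slack supplies a margin. We show that it corresponds to a residual in the state equation, which any stabilizing controller can reject. The idea of optimizing closed-loop responses while tolerating a residual comes from system level synthesis [10]; see [11] for evolution equations.

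Sections II–IV set up the problem and the LPI. Sections V and VI prove sufficiency and necessity, and Section VII combines them. Sections VIII and IX treat static feedback and boundary disturbances. Examples and conclusions follow in Sections X and XI.

## II. NOTATION

Let $Z=\mathbb R^m\times L_2^n[a,b]$ and $\hat Z=Z\times\mathbb R^{n_u}$. The signals $u,w,z$ have finite dimensions $n_u,n_w,n_z$. Spaces are complexified when needed.

The spatial variable is $s$, the Laplace variable is $\lambda$, and $\mathbb C_+=\{\operatorname{Re}\lambda>0\}$. All holomorphic functions below are real for real $\lambda$. We write

$$\|G\|_\infty=\sup_{\lambda\in\mathbb C_+}\|G(\lambda)\|,\qquad \|G\|_2^2=\sup_{\sigma>0}\frac1{2\pi}\int\operatorname{tr}(G^*G)(\sigma+i\omega)\,d\omega.$$

The letter $c$ denotes constants independent of $\lambda$.

## III. PARTIAL INTEGRAL EQUATIONS

**Definition 1** (PI operators [1]). A PI operator has the form

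$$\begin{bmatrix}x\\ \mathbf y\end{bmatrix}\mapsto\begin{bmatrix}Px+\int_a^bQ_1(\theta)\mathbf y(\theta)d\theta\\ Q_2(s)x+R_0(s)\mathbf y(s)+\int_a^sR_1(s,\theta)\mathbf y(\theta)d\theta+\int_s^bR_2(s,\theta)\mathbf y(\theta)d\theta\end{bmatrix},$$

where $P$ is a matrix and the $Q_i,R_i$ are matrix polynomials.

Theorems 3, 7 and 8 use only boundedness of the coefficients of (1). Throughout, we assume that $\mathcal T$ has dense range and that $\lambda_0\mathcal T-\mathcal A$ is invertible for some $\lambda_0$. Both hold if the uncontrolled ODE-PDE generates a $C_0$-semigroup on $Z$, because $\mathcal T$ maps $Z$ bijectively onto the domain of the generator. Put

$$\hat{\mathcal T}=[\mathcal T\ \ \mathcal T_u],\quad \hat{\mathcal A}=[\mathcal A\ \ \mathcal B_2],\quad \hat{\mathcal C}=[\mathcal C\ \ D_2],\quad \mathcal J=[0\ \ I],\quad \mathcal L(\lambda)=\lambda\hat{\mathcal T}-\hat{\mathcal A}.$$

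For $\xi=(\mathbf x,u)\in\hat Z$, the ODE-PDE state is $\hat{\mathcal T}\xi$ and the control is $\mathcal J\xi$.

**Definition 2** (Responses). Let $H$ be a Hilbert space and $\mathcal B:H\to Z$ be bounded. A *response to $\mathcal B$* is a holomorphic family of bounded operators $\Xi(\lambda):H\to\hat Z$, $\lambda\in\mathbb C_+$, such that $\mathcal L\Xi=\mathcal B$ and the functions $\hat{\mathcal T}\Xi$, $\mathcal J\Xi$, $\hat{\mathcal C}\Xi$ are bounded.

The PIE is *stabilizable* if there is a response $R$ to the identity on $Z$. We call $R$ a stabilizing response. For responses $\Xi$ to $\mathcal B_1$, define

$$g(\Xi)=\max\{\|D_1\|,\ \|\hat{\mathcal C}\Xi+D_1\|_\infty\},\qquad \gamma^\star=\inf_\Xi g(\Xi).$$

A response is a closed-loop transfer function with finite gain to the ODE-PDE state, the control and the output. Thus $\gamma^\star$ takes account of all stabilizing linear time-invariant controllers, including infinite-dimensional ones and ones that measure $w$. The term $\|D_1\|$ is included because static state feedback cannot change the feedthrough.

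If $\Xi_x$ is the $Z$-component of a response, then

$$(\lambda_0\mathcal T-\mathcal A)\Xi_x=\mathcal B+(\lambda_0-\lambda)\hat{\mathcal T}\Xi-(\lambda_0\mathcal T_u-\mathcal B_2)\mathcal J\Xi.$$

Hence every response satisfies

$$\|\Xi(\lambda)\|\le c(1+|\lambda|).\tag{3}$$

## IV. THE RELAXED LPI

The variables are scalars $\gamma,\delta>0$ and a bounded operator

$$\mathcal W=\begin{bmatrix}\mathcal P&\mathcal Z^*\\ \mathcal Z&U\end{bmatrix}\succeq0\quad\text{on }\hat Z.$$

The relaxed LPI is

$$
\begin{bmatrix}-\gamma I&D_1&\hat{\mathcal C}\mathcal W\hat{\mathcal T}^*\\ (\cdot)^*&-\gamma I&\mathcal B_1^*\\ (\cdot)^*&(\cdot)^*&\hat{\mathcal A}\mathcal W\hat{\mathcal T}^*+\hat{\mathcal T}\mathcal W\hat{\mathcal A}^*-\delta I\end{bmatrix}\preceq0.\tag{4}
$$

Equivalently, for all $v,w,y$, and with $\xi=\mathcal W\hat{\mathcal T}^*y$,

$$2\operatorname{Re}\langle y,\hat{\mathcal A}\xi+\mathcal B_1w\rangle+2\operatorname{Re}\langle v,\hat{\mathcal C}\xi+D_1w\rangle\le\gamma|v|^2+\gamma|w|^2+\delta\|y\|^2.\tag{5}$$

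When $\mathcal T_u=0$, a solution of (2) solves (4) for every $\delta\geq0$, with $U=\mathcal Z\mathcal P^{-1}\mathcal Z^*$.

Let $\hat Z_d\subset\hat Z$ consist of the elements whose distributed part is a polynomial of degree at most $d$. Let the columns of $\Phi_d$ be a basis of $\hat Z_d$, and set

$$\mathbb W_d=\{\Phi_dW\Phi_d^*:\ W\text{ a positive semidefinite matrix}\}.$$

These are increasing cones of finite-rank PI operators. For $\mathcal W\in\mathbb W_d$, the left side of (5) depends on $y$ only through its orthogonal projection onto the finite-dimensional space

$$Y_d=\hat{\mathcal T}\hat Z_d+\hat{\mathcal A}\hat Z_d+\operatorname{ran}\mathcal B_1.$$

So (4) is *equivalent* to the finite LMI obtained by restricting $y$ to $Y_d$. No sum-of-squares relaxation is involved.

## V. SUFFICIENCY THEOREM

We first turn a solution of (4) into a closed-loop response.

**Theorem 3** (Sufficiency). Let $R$ be a stabilizing response and $M=\|\hat{\mathcal C}R\|_\infty$. Suppose $\mathcal W\succeq0$ and $\gamma,\delta>0$ satisfy (4). Then

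$$\Lambda(\lambda)=\mathcal L(\lambda)\mathcal W\hat{\mathcal T}^*+\delta I$$

is invertible on $\mathbb C_+$, and $R'=(\mathcal W\hat{\mathcal T}^*+\delta R)\Lambda^{-1}$ is a stabilizing response with

$$g(R'\mathcal B_1)\le\sqrt{\gamma(\gamma+\delta M^2)}.$$

*Proof.* Put $\mathcal F=\hat{\mathcal T}\mathcal W\hat{\mathcal T}^*\succeq0$. By (5) with $v=w=0$,

$$\operatorname{Re}\langle y,\Lambda y\rangle=(\operatorname{Re}\lambda)\langle y,\mathcal Fy\rangle-\operatorname{Re}\langle y,\hat{\mathcal A}\xi\rangle+\delta\|y\|^2\ge\tfrac\delta2\|y\|^2.$$

By the Lax–Milgram lemma, $\Lambda^{-1}$ exists and $\|\Lambda^{-1}\|_\infty\le2/\delta$. It is holomorphic, and $\mathcal LR'=I$. Hence $R'$ is a stabilizing response.

Fix $\lambda$ and $w$. Set $y=\Lambda^{-1}\mathcal B_1w$, $\xi=\mathcal W\hat{\mathcal T}^*y$ and $z_0=\hat{\mathcal C}\xi+D_1w$. Then $\hat{\mathcal A}\xi+\mathcal B_1w=\lambda\mathcal Fy+\delta y$. Taking $v=z_0/\gamma$ in (5) gives

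$$\gamma^{-1}|z_0|^2+\delta\|y\|^2\le\gamma|w|^2.$$

The closed-loop output is $z=z_0+\delta\hat{\mathcal C}Ry$. By Cauchy–Schwarz,

$$|z|\le|z_0|+\delta M\|y\|\le\sqrt{\gamma+\delta M^2}\,\sqrt\gamma\,|w|.$$

Finally, (5) with $y=0$ gives $\|D_1\|\le\gamma$. ∎

For $\mathcal W\in\mathbb W_d$, the space $Y_d$ is invariant under $\Lambda$, so $w\mapsto\xi$ is a stable finite-dimensional reference model. The control is the model input $\mathcal J\xi$ plus the action of the given stabilizing controller on the deviation from the model.

## VI. NECESSITY THEOREM

For the converse, we approximate a response by a rational one and apply the finite-dimensional bounded real lemma to its output and its residual together. Lemmas 4 and 6 are classical tools, and the Appendix proves them in the form needed.

**Lemma 4** (Roll-off). For $\alpha,N>0$ there is a scalar function $h$, holomorphic near $\overline{\mathbb C}_+$, such that on $\overline{\mathbb C}_+$

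$$|h|\le1,\qquad |h|+|1-h|\le1+\alpha,\qquad h(\lambda)=O(|\lambda|^{-3}),$$

and $|1-h(\lambda)|\le\alpha$ for $|\lambda|\le N$.

**Lemma 5** (Rational approximation). Let $\Xi$ be a response to $\mathcal B_1$ and $\rho>0$. There is a finite sum $\Xi_\rho=\sum_{j\ge1}(1+\lambda)^{-j}E_j$, where the real operators $E_j$ have columns in some $\hat Z_d$, such that

$$\|\mathcal L\Xi_\rho-\mathcal B_1\|_\infty\le\rho,\qquad \|\hat{\mathcal C}\Xi_\rho+D_1\|_\infty\le g(\Xi)+\rho,\qquad \|\mathcal J\Xi_\rho\|_2\le\|\mathcal J\Xi\|_2+\rho.$$

The right side of the last inequality may be infinite.

*Proof.* Write $g=g(\Xi)$ and let $0<\alpha<1$. Since $\mathcal T$ has dense range, there is $E_0:\mathbb R^{n_w}\to\hat Z$ with $\mathcal JE_0=0$ and $\|\hat{\mathcal T}E_0-\mathcal B_1\|\le\alpha$. The function $\Xi_0=E_0/(1+\lambda)$ has residual and output

$$r_0=\mathcal L\Xi_0-\mathcal B_1=\hat{\mathcal T}E_0-\mathcal B_1-\frac{(\hat{\mathcal T}+\hat{\mathcal A})E_0}{1+\lambda},\qquad G_0=D_1+\frac{\hat{\mathcal C}E_0}{1+\lambda}.$$

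Both are bounded by some $c_0\ge1$. Choose $N$ so that $\|r_0\|\le2\alpha$ and $\|G_0\|\le g+\alpha$ for $|\lambda|\ge N$. Take $h$ from Lemma 4 with parameters $\alpha/c_0$ and $N$, and define

$$\tilde\Xi(\lambda)=h(\lambda)\Xi(\lambda+\alpha)+(1-h(\lambda))\Xi_0(\lambda).$$

Its residual is $-\alpha h\hat{\mathcal T}\Xi(\lambda+\alpha)+(1-h)r_0$. Treating $|\lambda|\le N$ and $|\lambda|\ge N$ separately gives

$$\|\mathcal L\tilde\Xi-\mathcal B_1\|_\infty\le\alpha(\|\hat{\mathcal T}\Xi\|_\infty+4),\qquad \|\hat{\mathcal C}\tilde\Xi+D_1\|_\infty\le(1+\alpha)(g+\alpha).\tag{6}$$

Also $\|\mathcal J\tilde\Xi\|_2\le\|\mathcal J\Xi\|_2$, because $\mathcal J\Xi_0=0$.

The function $(1+\lambda)\tilde\Xi$ is holomorphic near $\overline{\mathbb C}_+$, and by (3) it tends to $E_0$ at infinity. In the variable $2/(1+\lambda)-1$ it is therefore holomorphic in the unit disc and continuous on its closure. The Fejér means of its Taylor series converge uniformly. Take such a mean and approximate its finitely many coefficients by operators with polynomial columns. This gives $\Xi_\rho$ of the stated form with

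$$\|(1+\lambda)(\Xi_\rho-\tilde\Xi)\|_\infty\le\alpha.$$

Now $\mathcal L/(1+\lambda)$ is bounded and $\|1/(1+\lambda)\|_2<\infty$. So replacing $\tilde\Xi$ by $\Xi_\rho$ changes each of the three norms by at most $\alpha$ times a constant depending only on the plant. Take $\alpha$ small enough. ∎

**Lemma 6** (Bounded real lemma). Let $(A_f,B_f,C_f,D_f)$ be a real finite-dimensional system with $A_f$ Hurwitz, controllability Gramian $W_c$, and $H_\infty$ norm at most $g_1<\gamma$. There is a matrix $P$ with $0\preceq P\preceq\frac{\gamma}{\gamma^2-g_1^2}W_c$ such that, for all real $\zeta,v,w$,

$$2\langle\zeta,A_fP\zeta+B_fw\rangle+2\langle v,C_fP\zeta+D_fw\rangle\le\gamma|v|^2+\gamma|w|^2.$$

**Theorem 7** (Necessity). Let $\Xi$ be a response to $\mathcal B_1$ with $g(\Xi)<\gamma$. For every $\delta>0$, LPI (4) has a solution $\mathcal W$ in some $\mathbb W_d$. If $\|\mathcal J\Xi\|_2<\infty$, the solutions can be chosen with $\operatorname{tr}U$ bounded independently of $\delta$.

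*Proof.* Fix $g_1$ with $g(\Xi)<g_1<\gamma$, and put $\beta=\sqrt{\gamma/\delta}$. Choose $0<\rho\le1$ with $(g(\Xi)+\rho)^2+\beta^2\rho^2\le g_1^2$. Write the function from Lemma 5 as $\Xi_\rho=E(\lambda I-A_f)^{-1}B_f$, where $A_f$ is Hurwitz and $E$ has columns in $\hat Z_d$. Then

$$\mathcal L\Xi_\rho-\mathcal B_1=\Delta(\lambda I-A_f)^{-1}B_f+\Delta_0,$$

where

$$\Delta=\hat{\mathcal T}EA_f-\hat{\mathcal A}E,\qquad \Delta_0=\hat{\mathcal T}EB_f-\mathcal B_1.$$

Both operators map into the finite-dimensional space $Y_d$. The system with

$$C_f=\begin{bmatrix}\hat{\mathcal C}E\\ \beta\Delta\end{bmatrix},\qquad D_f=\begin{bmatrix}D_1\\ \beta\Delta_0\end{bmatrix}$$

has norm at most $g_1$. Lemma 6 gives $P\succeq0$ such that

$$
\begin{aligned}
&2\langle\zeta,A_fP\zeta+B_fw\rangle+2\beta\langle y',\Delta P\zeta+\Delta_0w\rangle+2\langle v,\hat{\mathcal C}EP\zeta+D_1w\rangle\\
&\qquad\le\gamma(|v|^2+|w|^2+\|y'\|^2)
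\end{aligned}
$$

for $y'\in Y_d$. The inequality extends to all $y'\in Z$, since a component orthogonal to $Y_d$ only increases the right side.

Substitute $\zeta=E^*\hat{\mathcal T}^*y$ and $y'=-y/\beta$. The first two terms add up to $2\langle y,\hat{\mathcal A}EP\zeta+\mathcal B_1w\rangle$, and $\gamma\|y'\|^2=\delta\|y\|^2$. This is (5) for $\mathcal W=EPE^*\in\mathbb W_d$. Finally,

$$\operatorname{tr}U=\operatorname{tr}(\mathcal JEPE^*\mathcal J^*)\le\frac{\gamma\|\mathcal J\Xi_\rho\|_2^2}{\gamma^2-g_1^2}\le\frac{\gamma(\|\mathcal J\Xi\|_2+1)^2}{\gamma^2-g_1^2}.\qquad∎$$

## VII. EXACT $H_\infty$-OPTIMAL CONTROLLER SYNTHESIS

**Theorem 8** (Exactness). Suppose (1) is stabilizable, and let $M=\|\hat{\mathcal C}R\|_\infty$ for any stabilizing response $R$.

1. For $\delta>0$, let $\gamma_\delta$ be the infimum of those $\gamma$ for which (4) has a solution in $\bigcup_d\mathbb W_d$. Then
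$$\gamma_\delta\le\gamma^\star\le\sqrt{\gamma_\delta(\gamma_\delta+\delta M^2)}.$$
In particular, $\gamma_\delta\to\gamma^\star$ as $\delta\to0$.

2. For every $\mu\ge M^2/2$, the SDP values
$$\Gamma_d=\inf\{\gamma+\mu\delta:\ \gamma,\delta>0,\ \mathcal W\in\mathbb W_d,\ \text{(4) holds}\}$$
are finite, nonincreasing in $d$, and converge to $\gamma^\star$. Thus $\gamma^\star<\bar\gamma$ if and only if $\Gamma_d<\bar\gamma$ for some $d$.

*Proof.* The two inequalities in 1) are Theorems 7 and 3.

In 2), $\mathcal W=0$ is feasible for large $\gamma$ and $\delta$, and the cones $\mathbb W_d$ increase. By Theorem 3, every feasible point satisfies

$$\gamma^\star\le\sqrt{\gamma(\gamma+\delta M^2)}\le\gamma+\mu\delta.$$

By Theorem 7, $\lim_d\Gamma_d\le\gamma+\mu\delta$ for every $\gamma>\gamma^\star$ and $\delta>0$. ∎

Letting $\delta\to0$ in Theorem 3 also shows that, for a stabilizable plant, every level certified by (2) is at least $\lim_d\Gamma_d$.

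Any upper bound on $M$ can be used, and a poor one does not change the limit. For instance, suppose some feedback gives a closed-loop semigroup bounded by $Le^{-\alpha t}$ and a bounded output operator $C_0$. Then $M\le\|C_0\|L/\alpha$.

## VIII. STATIC STATE FEEDBACK

Call (1) *well-posed* if $\mathcal T$ is injective, $\mathsf A=\mathcal A\mathcal T^{-1}$ generates a $C_0$-semigroup on $Z$, and $\mathcal C(\lambda\mathcal T-\mathcal A)^{-1}$ is bounded on some right half-plane. The last condition holds for bounded outputs and for admissible boundary outputs.

To obtain a static gain, we strengthen (5) by a margin $\epsilon>0$:

$$\text{left side of (5)}+\epsilon\left(|v|^2+|\mathcal B_2^*y+D_2^Tv|^2\right)\le\text{right side of (5)}.\tag{7}$$

On $\mathbb W_d$ this is again a finite LMI, with $\operatorname{ran}\mathcal B_2$ added to $Y_d$.

**Theorem 9** (Static synthesis). Suppose (1) is well-posed, $\mathcal T_u=0$, and $R$ is a stabilizing response. Let $\kappa$ be the $H_\infty$ norm of the column $(\hat{\mathcal T}R,\hat{\mathcal C}R,\mathcal JR)$.

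1. For every $\gamma>\gamma^\star$ there are $\epsilon,\tau>0$ such that, for every $\delta>0$, (7) has a solution in some $\mathbb W_d$ with $\operatorname{tr}U\le\tau$.

2. Let $\mathcal W\succeq0$ satisfy (7), and define
$$\mathcal K_\eta=\mathcal Z\mathcal T^*(\mathcal T\mathcal P\mathcal T^*+\eta I)^{-1}.$$
If $\eta\ge\delta$ and
$$\kappa(\kappa+2)\,\eta\,(1+\|\mathcal K_\eta\|^2)<\epsilon,\tag{8}$$
then $u=\mathcal K_\eta\mathcal T\mathbf x$ is exponentially stabilizing and achieves $L_2$-gain at most $\gamma$.

3. If $\mathcal W\succeq0$, $\operatorname{tr}U\le\tau$ and $0<\delta<1$, then
$$\min_{\delta\le\eta\le1}\eta(1+\|\mathcal K_\eta\|^2)\le\frac{1+\tau}{\log(1/\delta)}.$$

Consequently, $\gamma^\star$ is the infimum of the closed-loop gain over exponentially stabilizing static feedbacks $u=\mathcal K\mathcal T\mathbf x$ with $\mathcal K$ a PI operator.

*Proof.* See the Appendix. ∎

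The minimizing $\eta$ in 3) is found by a scalar search that uses neither $R$ nor $\kappa$. It satisfies (8) once $\delta$ is small enough. A bound on $\kappa$ is needed only to certify that this has happened.

When $\mathcal T_u\neq0$, one can follow [2] and regard $\dot u$ as the input. The *filtered PIE* has state $(\mathbf x,u)$, the original output $z$, and dynamics

$$\partial_t\begin{bmatrix}\mathcal T&\mathcal T_u\\0&I\end{bmatrix}\begin{bmatrix}\mathbf x\\u\end{bmatrix}=\begin{bmatrix}\mathcal A&\mathcal B_2\\0&0\end{bmatrix}\begin{bmatrix}\mathbf x\\u\end{bmatrix}+\begin{bmatrix}\mathcal B_1\\0\end{bmatrix}w+\begin{bmatrix}0\\I\end{bmatrix}\dot u.$$

**Corollary 10** (Lossless filtering). Suppose (1) is well-posed and stabilizable. Then the filtered PIE is well-posed. If it is stabilizable, its optimal gain is $\gamma^\star$, so Theorem 9 gives near-optimal boundary controllers of order $n_u$. It is stabilizable whenever the semigroup generated by $\mathsf A$ is analytic.

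*Proof.* See the Appendix. ∎

## IX. DISTURBANCES AT THE BOUNDARY

A boundary disturbance adds a term $\mathcal T_ww$ under the derivative in (1). Responses then satisfy $\mathcal L\Xi=\mathcal B_1-\lambda\mathcal T_w$, with the same boundedness requirements.

**Corollary 11** (Boundary disturbances). Suppose that for one such response $\Xi_0$, the function $G_0=\hat{\mathcal C}\Xi_0+D_1$ has a limit $D_\infty$ as $|\lambda|\to\infty$ in $\mathbb C_+$. Put

$$\gamma^\star=\max\{\|D_\infty\|,\ \inf_\Xi\|\hat{\mathcal C}\Xi+D_1\|_\infty\}.$$

For $k>0$, let $\gamma_k^\star$ be the optimal gain of (1) with $\mathcal B_1$ replaced by $k(\hat{\mathcal T}\Xi_0(k)+\mathcal T_w)$ and $D_1$ replaced by $G_0(k)$. Then

$$|\gamma_k^\star-\gamma^\star|\le e_k:=\left\|\frac{\lambda}{k-\lambda}\big(G_0(\lambda)-G_0(k)\big)\right\|_\infty,\qquad \lim_{k\to\infty}e_k=0.$$

*Proof.* We have

$$\mathcal L(\lambda)(\Xi_0(\lambda)-\Xi_0(k))=(k-\lambda)(\hat{\mathcal T}\Xi_0(k)+\mathcal T_w).$$

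So $\Xi_k=k(\Xi_0(\lambda)-\Xi_0(k))/(k-\lambda)$ is a response of the modified plant. Its transfer function differs from $G_0$ by the function defining $e_k$. All responses of the two plants arise by adding the same homogeneous solutions to $\Xi_0$ and $\Xi_k$. Hence the two infima differ by at most $e_k$. Letting $\lambda\to\infty$ also gives $\|D_\infty-G_0(k)\|\le e_k$.

The norm $e_k$ can be computed from boundary values on the imaginary axis. For $|\lambda|\le N$ these are at most $2N\|G_0\|_\infty/k$. For $|\lambda|\ge N$ they are at most $\|G_0(\lambda)-G_0(k)\|$. Let $k\to\infty$ and then $N\to\infty$. ∎

## X. EXAMPLES

The examples are analytic. The spatial domain is $[0,1]$.

### A. Sharpness of the Constants

**Example 12.** Take $\dot x=-x+w$, $z=x$, with no control. Then $M=\gamma^\star=1$, and (4) reduces to

$$-2P+(1+P^2)/\gamma\le\delta.$$

The best choice is $P=\gamma$, so (4) is feasible exactly when $\gamma(\gamma+\delta)\ge1$. The upper bound in Theorem 8 is therefore an equality for every $\delta$. If $\mu<1/2$, then $\gamma+\mu(1/\gamma-\gamma)<1$ for $\gamma$ slightly below $1$. So the threshold $M^2/2$ cannot be lowered.

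### B. The Slack Cannot Be Removed

**Example 13.** Consider

$$x_t=x_{ss}+w+u,\qquad x(0)=x(1)=0,\qquad z=\Big(\int_0^1x\,ds,\ u\Big).$$

The plant is exponentially stable. We claim that (2) has no bounded solution for any $\gamma$.

A solution would give, by a Schur complement,

$$|\mathcal B_1^*y|^2\le c\,\|y\|\,\|\mathcal T^*y\|\qquad\text{for all }y.$$

Here $\mathbf x=x_{ss}$ and $x=\mathcal T\mathbf x$. Since $x_s$ has a zero, $|x(s)|\le s\|\mathbf x\|$. Thus $y=\alpha^{-1}\mathbf 1_{[0,\alpha]}$ satisfies $\mathcal B_1^*y=1$, $\|y\|=\alpha^{-1/2}$ and $\|\mathcal T^*y\|\le\alpha$. Letting $\alpha\to0$ gives a contradiction.

The same test function applies to the first PDE component of the reaction-diffusion cascade in the last example of [1]. A numerical solution of (2) for that plant can therefore only be approximate. Theorem 3 says what an approximate solution certifies.

**Example 14.** A less restrictive parameterization, used in [4], replaces $\mathcal P\mathcal T^*$ by a PI operator $\mathcal Q$ for which $\mathcal F=\mathcal T\mathcal Q$ is self-adjoint and positive semidefinite. Without control, the corresponding version of (2) implies

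$$\mathcal A\mathcal Q+\mathcal Q^*\mathcal A^*+\gamma^{-1}\mathcal B_1\mathcal B_1^*\preceq0.\tag{9}$$

This too can be infeasible for all $\gamma$ and all degrees. The construction uses the known gap between stability and diagonal Lyapunov conditions for hyperbolic systems [12]. Let

$$x_{1,t}=x_{1,s}+w,\qquad x_{2,t}=\tfrac12x_{2,s},\qquad x_1(1)=\tfrac32\ell,\qquad x_2(1)=-\tfrac98\ell,$$

where $\ell=x_1(0)+\tfrac12x_2(0)$. For $w=0$ we have $\ell(t)=\frac32\ell(t-1)-\frac9{16}\ell(t-2)$. This recursion has the double root $3/4$, so the plant is exponentially stable. The adjoint evolution is

$$y_{1,t}=-y_{1,s},\qquad y_{2,t}=-\tfrac12y_{2,s},\qquad y_1(0)=y_2(0)=\tfrac32y_1(1)-\tfrac9{16}y_2(1).$$

Suppose (9) holds. Since $\mathcal A\mathcal Q=\mathsf A\mathcal F$, the function $V(t)=\langle y,\mathcal Fy\rangle$ satisfies $\dot V\le-\gamma^{-1}(\int y_1ds)^2$ along classical adjoint solutions.

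Choose a smooth $\psi\ne0$, supported in $(\frac12,1)$ and orthogonal to all polynomials up to the degree of the kernels of $\mathcal F$. The solution starting at $(\psi,0)$ equals $\frac32(\psi(s),\psi(2s))$ at time $1$. Its second component is supported in $(0,\frac12)$. So the cross term in $V(1)$ pairs $\psi$ with a polynomial, and it vanishes. Hence

$$V(1)\ge\tfrac94V(0)\ge V(0).$$

This forces $\int y_1ds=0$ for all $t\in[0,1]$. But the time derivative of that integral is $\frac12\psi(1-t)$, a contradiction.

Theorem 8 applies to both plants, the second with any bounded output.

### C. Inputs at the Boundary

**Example 15.** Consider

$$x_t=x_s+w,\qquad x(1)=-x(0)+u,\qquad z=\Big(\int_0^1x\,ds,\ u\Big).$$

Its PIE has $\mathcal T\mathbf x=\frac12\int_0^s\mathbf x-\frac12\int_s^1\mathbf x$, $\mathcal T_u=\frac12$, $\mathcal A=I$ and $\mathcal B_2=0$. The open loop has infinitely many imaginary eigenvalues. No bounded finite-rank feedback can exponentially stabilize such a system [13, Sec. 5.2], so by Theorem 9 the filtered PIE is not stabilizable.

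The unfiltered PIE is stabilizable. Under $u=x(0)$, a distributed disturbance $f$ produces

$$x(s)=\int_s^1e^{-\lambda(\theta-s)}f(\theta)\,d\theta.$$

Thus $|x(s)|\le\|f\|$ and $M^2\le2$. Minimizing $\gamma+\delta$ subject to (4) therefore gives bounds that decrease to the optimal gain.

**Example 16.** Let $x_{1,t}=-x_{1,s}$ and $x_{2,t}=-\sigma x_{2,s}$, with $x_1(0)=x_2(0)=w$ and $z=x_1(1)-x_2(1)$. The transfer function is $e^{-\lambda}-e^{-\lambda/\sigma}$. The gain is $0$ for $\sigma=1$ and $2$ for every other $\sigma>0$, while $M$ stays bounded near $\sigma=1$.

A solution of (4) survives a small perturbation of the coefficients, after a small increase of $\gamma$ and $\delta$. No certificate with that property can be exact at $\sigma=1$. Some restriction on boundary disturbances, such as the one in Corollary 11, is therefore unavoidable.

## XI. CONCLUSIONS

The synthesis LPI of [1] has no converse, but one scalar slack makes it exact for every stabilizable PIE of the form (1), including those with boundary control. Finite-rank polynomial variables suffice, so the optimal gain is the monotone limit of finite SDPs. For well-posed plants with in-domain or filtered inputs, static polynomial feedback approaches the same value. We have not proved a convergence rate in the degree or tested the SDPs numerically. A certified bound at a finite degree requires an upper estimate of $M$, or of $\kappa$ for the static gain.

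## REFERENCES

[1] S. Shivakumar, A. Das, S. Weiland, M. M. Peet, "Duality and $H_\infty$-optimal control of coupled ODE-PDE systems," arXiv, April 2020.

[2] S. Shivakumar, A. Das, M. M. Peet, "Dual representations and $H_\infty$-optimal control of partial differential equations," arXiv:2208.13104.

[3] S. Shivakumar, A. Das, S. Weiland, M. M. Peet, "Extension of the partial integral equation representation to GPDE input-output systems," *IEEE Trans. Automat. Control*.

[4] T. Thomas, S. Shivakumar, J. Mohammadpour Velni, "Impulse-to-peak-output norm optimal state-feedback control of linear PDEs," arXiv:2604.03399.

[5] D. Braghini, T. Thomas, S. Shivakumar, J. M. Velni, M. M. Peet, "Dual representations and proxy characterization of $H_2$ norm for partial integral equations," arXiv:2610.21355.

[6] A. Talitckii, M. M. Peet, "Stable rational approximation of PDE transfer functions with $H_\infty$ error bounds," arXiv:2610.08497.

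[7] M. Bajodek, A. Seuret, F. Gouaisbaut, "On the necessity of sufficient LMI conditions for time-delay systems arising from Legendre approximation," arXiv:2207.08423.

[8] B. van Keulen, *$H_\infty$-Control for Distributed Parameter Systems: A State-Space Approach*, Birkhäuser, 1993.

[9] K. Ito, K. A. Morris, "An approximation theory of solutions to operator Riccati equations for $H^\infty$ control," *SIAM J. Control Optim.* 36, 1998.

[10] J. Anderson, J. C. Doyle, S. Low, N. Matni, "System level synthesis," arXiv:1904.01634.

[11] L. Conger, A. P. Leeman, F. Hoffmann, "Convex constrained controller synthesis for evolution equations," arXiv:2410.02658.

[12] G. Bastin, J.-M. Coron, *Stability and Boundary Stabilization of 1-D Hyperbolic Systems*, Birkhäuser, 2016.

[13] R. F. Curtain, H. Zwart, *An Introduction to Infinite-Dimensional Linear Systems Theory*, Springer, 1995.

[14] J. C. Willems, "Least squares stationary optimal control and the algebraic Riccati equation," *IEEE Trans. Automat. Control* 16, 1971.

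[15] J. Prüss, "On the spectrum of $C_0$-semigroups," *Trans. Amer. Math. Soc.* 284, 1984.

## APPENDIX

### A. Proof of Lemma 4

Let $h_0=(1+\lambda)^{-\theta}$ with $0<\theta<1$. Then $|h_0|\le1$ and $|\arg h_0|\le\theta\pi/2$, so

$$|h_0|+|1-h_0|\le1+\theta\pi/2.$$

As $\theta\to0$, $h_0\to1$ uniformly on bounded subsets of $\overline{\mathbb C}_+$. Fix $\theta$ so that the two inequalities involving $\alpha$ hold for $h_0$ with $\alpha/2$. Since $h_0$ vanishes at infinity, $h=h_0(1+\lambda/k)^{-3}$ is uniformly within $\alpha/2$ of $h_0$ for large $k$. Also $|h|\le|h_0|$, so $h$ has all the required properties. ∎

### B. Proof of Lemma 6

We use the available storage of the transposed system, following [14]. Along $\dot\zeta=A_f^T\zeta+C_f^Tv$, $\zeta(0)=\zeta_0$, maximize

$$\gamma^{-1}\|B_f^T\zeta+D_f^Tv\|_{L_2}^2-\gamma\|v\|_{L_2}^2$$

over $v\in L_2[0,\infty)$. The functional is quadratic and, since $g_1<\gamma$, uniformly concave in $v$. Its maximum is therefore a quadratic form $\zeta_0^TP\zeta_0$. Taking $v=0$ shows $P\succeq0$. With $q=(\zeta_0^TW_c\zeta_0)^{1/2}$,

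$$\zeta_0^TP\zeta_0\le\max_{t\ge0}\left[\gamma^{-1}(q+g_1t)^2-\gamma t^2\right]=\frac{\gamma q^2}{\gamma^2-g_1^2}.$$

Apply a constant $v$ on $[0,t]$, continue optimally, and let $t\to0$. This gives

$$2\zeta^TP(A_f^T\zeta+C_f^Tv)+\gamma^{-1}|B_f^T\zeta+D_f^Tv|^2\le\gamma|v|^2.$$

The lemma follows from $2\langle p,w\rangle-\gamma|w|^2\le\gamma^{-1}|p|^2$ with $p=B_f^T\zeta+D_f^Tv$. ∎

### C. Proof of Theorem 9

*Part 1.* Let $S(\lambda)=((\lambda+\omega)\mathcal T-\mathcal A)^{-1}$. Take $\omega>0$ so large that $\mathsf A-\omega I$ is exponentially stable and $\mathcal CS$ is bounded on $\mathbb C_+$. Since $(\lambda\mathcal T-\mathcal A)S=I-\omega\mathcal TS$, the function

$$\tilde R=\begin{bmatrix}S\\0\end{bmatrix}+\omega R\,\mathcal TS\tag{10}$$

is a stabilizing response. For each $f\in Z$, $\mathcal TSf$ is the Laplace transform of an exponentially decaying function. Hence $\|\mathcal J\tilde Rf\|_2<\infty$.

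The identity $S\mathcal Tf=(\lambda+\omega)^{-1}(f+S\mathcal Af)$ shows that $\mathcal TS$ and $\mathcal CS$ tend to zero on $\operatorname{ran}\mathcal T$ as $|\lambda|\to\infty$. By density and boundedness, they tend to zero strongly on $Z$. Thus $\hat{\mathcal C}\tilde R\mathcal B_1\to0$.

Choose a response $\Xi$ to $\mathcal B_1$ with $g(\Xi)<\gamma$. By the argument for the second estimate in (6), a suitable $h$ from Lemma 4 makes

$$\Xi_1=h\Xi+(1-h)\tilde R\mathcal B_1\tag{11}$$

a response with $g(\Xi_1)<\gamma$. It has $\|\mathcal J\Xi_1\|_2<\infty$.

Now enlarge the disturbance to $(w,w_2,w_3)$, with coefficients

$$\mathcal B_1'=[\mathcal B_1\ \ \sigma\mathcal B_2\ \ 0],\qquad D_1'=[D_1\ \ \sigma D_2\ \ \sigma I].$$

The response $[\Xi_1\ \ \sigma\tilde R\mathcal B_2\ \ 0]$ has $g<\gamma$ for small $\sigma>0$, and its control part has finite $H_2$ norm. Apply Theorem 7 to this plant. In (5), take $w_2=\sigma(\mathcal B_2^*y+D_2^Tv)/\gamma$ and $w_3=\sigma v/\gamma$. The result is (7) with $\epsilon=\sigma^2/\gamma$, and $\operatorname{tr}U$ is bounded independently of $\delta$.

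*Part 2.* Write

$$\mathcal K=\mathcal K_\eta,\qquad \mathcal F=\mathcal T\mathcal P\mathcal T^*,\qquad \mathcal A_K=\mathcal A+\mathcal B_2\mathcal K\mathcal T,\qquad \mathcal C_K=\mathcal C+D_2\mathcal K\mathcal T.$$

Suppose $\lambda\in\mathbb C_+$ and

$$(\lambda\mathcal T-\mathcal A_K)^*y=\mathcal T^*f+\mathcal C_K^*v.\tag{12}$$

Put $e=\mathcal B_2^*y+D_2^Tv$, $\nu=(|v|^2+|e|^2)^{1/2}$ and $k=(1+\|\mathcal K\|^2)^{1/2}$. Then

$$\mathcal L(\lambda)^*y=\hat{\mathcal T}^*(f+\mathcal K^*e)+\hat{\mathcal C}^*v-\mathcal J^*e.\tag{13}$$

Applying $R(\lambda)^*$ gives

$$\|y\|\le\kappa\left(\|f+\mathcal K^*e\|^2+\nu^2\right)^{1/2}\le\kappa(\|f\|+k\nu).\tag{14}$$

Next, pair (13) with $\xi=\mathcal W\hat{\mathcal T}^*y$. Since $\mathcal Z\mathcal T^*-\mathcal K\mathcal F=\eta\mathcal K$,

$$\operatorname{Re}\big(\langle y,\hat{\mathcal A}\xi\rangle+\langle v,\hat{\mathcal C}\xi\rangle\big)=(\operatorname{Re}\lambda)\langle y,\mathcal Fy\rangle-\operatorname{Re}\langle f,\mathcal Fy\rangle+\eta\operatorname{Re}\langle e,\mathcal Ky\rangle.$$

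Let $p=\mathcal B_1^*y+D_1^Tv$, and take $w=p/\gamma$ in (7). Then

$$\gamma^{-1}|p|^2+\epsilon\nu^2\le\gamma|v|^2+\delta\|y\|^2+2\eta k\nu\|y\|+2\|\mathcal F\|\|f\|\|y\|.$$

Insert (14) and use $\delta\le\eta$. By (8), $\epsilon'=\epsilon-\kappa(\kappa+2)\eta k^2$ is positive, and

$$\gamma^{-1}|p|^2+\epsilon'\nu^2\le\gamma|v|^2+c\|f\|(\|f\|+\nu).\tag{15}$$

For $v=0$, (14) and (15) give $\|y\|\le c\|f\|$. Therefore the resolvent $\mathcal T(\lambda\mathcal T-\mathcal A_K)^{-1}$ of $\mathsf A+\mathcal B_2\mathcal K$ has norm at most $c$ wherever it exists in $\mathbb C_+$. It exists for large $\operatorname{Re}\lambda$, and a resolvent is unbounded near the spectrum. So it exists and is bounded on all of $\mathbb C_+$.

By the Gearhart–Prüss theorem [15], a $C_0$-semigroup on a Hilbert space with this property is exponentially stable. For $f=0$, $p$ is the adjoint of the closed-loop transfer function applied to $v$. Then (15) gives $|p|\le\gamma|v|$, which is the gain bound.

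*Part 3.* Put $\mathcal Y=\mathcal Z\mathcal T^*$. Since $\mathcal W\succeq0$,

$$\begin{bmatrix}\mathcal F&\mathcal Y^*\\ \mathcal Y&U\end{bmatrix}\succeq0.$$

By a Schur complement, $\varphi(\eta)=\operatorname{tr}\mathcal Y(\mathcal F+\eta I)^{-1}\mathcal Y^*$ lies in $[0,\tau]$. Also $-\varphi'(\eta)=\operatorname{tr}\mathcal K_\eta\mathcal K_\eta^*\ge\|\mathcal K_\eta\|^2$. Hence

$$\int_\delta^1\eta(1+\|\mathcal K_\eta\|^2)\,\frac{d\eta}{\eta}\le1+\tau,$$

which gives the stated bound on the minimum.

*The final assertion.* Parts 1–3 give an exponentially stabilizing feedback at every level $\gamma>\gamma^\star$. For $\mathcal W\in\mathbb W_d$, the space $\hat{\mathcal T}\hat Z_d$ is invariant under $\mathcal F$ and contains $\operatorname{ran}\mathcal Y^*$. So it contains the columns of $\mathcal K_\eta^*$, and $\mathcal K_\eta$ is a PI operator.

Conversely, an exponentially stabilizing bounded $\mathcal K$ with finite gain defines a response $\Xi$ with $\mathcal J\Xi\to0$ as $\lambda\to+\infty$. For large $\lambda$, its transfer function is

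$$\mathcal C(\lambda\mathcal T-\mathcal A)^{-1}(\mathcal B_1+\mathcal B_2\mathcal J\Xi)+D_2\mathcal J\Xi+D_1.$$

This tends to $D_1$ by the strong convergence shown in Part 1. The gain therefore equals $g(\Xi)$, which is at least $\gamma^\star$. ∎

### D. Proof of Corollary 10

The coordinates $(\mathcal T\mathbf x,u)$ differ from the state $(\mathcal T\mathbf x+\mathcal T_uu,u)$ by a bounded invertible map. In them, the generator is

$$\begin{bmatrix}\mathsf A&\mathcal B_2\\0&0\end{bmatrix},$$

which is a bounded perturbation of a generator. The resolvent equation of the filtered PIE with right side $(f,f_u)$ reads

$$u=f_u/\lambda,\qquad (\lambda\mathcal T-\mathcal A)\mathbf x=f-\mathcal T_uf_u+\mathcal B_2f_u/\lambda.$$

So the output condition is inherited, and the filtered PIE is well-posed.

The filtered responses to $w$ are exactly the pairs $(\Xi,\lambda\mathcal J\Xi)$, where $\Xi$ is a response to $\mathcal B_1$ and $\lambda\mathcal J\Xi$ is bounded. The filtered optimum is therefore at least $\gamma^\star$.

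For the reverse inequality, suppose the filtered PIE is stabilizable, and take any response $\Xi$ of (1) with $g(\Xi)<\gamma$. Apply (11) to the filtered PIE, with $(\Xi,\lambda\mathcal J\Xi)$ in place of $\Xi$. Since $\lambda h$ is bounded, the result is a filtered response with $g<\gamma$.

Finally, (10) is a stabilizing response of (1) also when $\mathcal T_u\ne0$. For an analytic semigroup, $\lambda\mathcal TS$ is bounded on $\mathbb C_+$, and hence so is $\lambda\mathcal J\tilde R$. Then

$$(f,f_u)\mapsto(\tilde Rf,\ \lambda\mathcal J\tilde Rf-f_u)$$

is a stabilizing response of the filtered PIE. ∎
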